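\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\etal}{{et al.}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\nx}{\mathrm{nx}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{Optimal Algorithms for Strongly Connected\\ Range Assignment on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give optimal algorithms for the minimum-cost range assignment problem on a line. The input is a set of $n$ collinear points, and the task is to choose transmission ranges $r_1,\dots,r_n$ that make the communication graph strongly connected and minimize $\sum r_i^\alpha$, where $\alpha\ge 1$ is a constant. The problem was solved in $O(n^4)$ time by Kirousis, Kranakis, Krizanc, and Pelc (2000), in $O(n^3)$ time by Das, Ghosh, and Nandy (2007), and in $O(n^2)$ time by Carmi and Chaitman-Yerushalmi (2015). We obtain the following results.
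\begin{enumerate}
\item {\em Convex costs}: The problem can be solved in $O(n\log n)$ time and $O(n)$ space for every $\alpha\ge 1$, and more generally for every convex nondecreasing cost function.
\item {\em Exponents at least two}: For every $\alpha\ge 2$ it can be solved in $O(n)$ time if the points are sorted.
\item {\em Lower bounds}: Algebraic computation trees need $\Omega(n\log n)$ time on unsorted points for every integer $\alpha\ge1$. For $\alpha=1$ they need $\Omega(n\log n)$ time even on sorted points.
\end{enumerate}
This determines the complexity of the problem for every integer exponent, on both sorted and unsorted input.
\end{abstract}

\section{Introduction}
\label{introduction-section}
The stations of a multi-hop radio network forward each other's messages, and the power that a station spends grows with the distance over which it transmits. A basic question about such a network is how to set the transmission ranges so that every station can send a message to every other station while the total power is minimum. Stations placed along a road give rise to the one-dimensional case of this question.

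Let $P=\{p_1,\dots,p_n\}$ be a set of $n\ge2$ distinct points. A {\em range assignment} gives a number $r_u\ge0$ to each point $p_u$. Its {\em communication graph} has an arc from $p_u$ to $p_v$ whenever the distance between them is at most $r_u$. The assignment is {\em feasible} if this graph is strongly connected, and its {\em cost} is $\sum_u f(r_u)$. The standard choice is $f(r)=r^\alpha$, where the exponent $\alpha\ge1$ depends on the environment and equals $2$ in free space. We study the following problem.

\begin{description}
\item[Problem] Given a set of points on a line, find a feasible range assignment of minimum cost.
\end{description}

In dimension two and higher this problem is NP-hard \cite{Clementi2004,Fuchs2008,Kirousis2000}. Kirousis~\etal~\cite{Kirousis2000} showed that on a line it can be solved by dynamic programming in $O(n^4)$ time. Das~\etal~\cite{Das2007} reduced the running time to $O(n^3)$. Carmi and Chaitman-Yerushalmi~\cite{Carmi2015} reduced it further to $O(n^2)$. To our knowledge, no subquadratic algorithm was known for any $\alpha$, and no superlinear lower bound was known for sorted points. Clementi~\etal~\cite{Clementi2003} gave a $2$-approximation for the variant in which the number of hops is bounded.

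\subsection{Our Contributions}
In Section~\ref{convex-section} we solve the problem in $O(n\log n)$ time for every convex nondecreasing $f$. In Section~\ref{linear-section} we solve it in linear time for $\alpha\ge2$ and sorted points, which is faster than the algorithm of \cite{Carmi2015} by a factor of $\Theta(n)$. Both algorithms are deterministic and exact. They run on a real RAM on which $f$ is evaluated in constant time. In Section~\ref{lower-section} we prove matching lower bounds. For integer exponents, the complexity in the algebraic computation tree model is therefore as follows.

\begin{center}
\begin{tabular}{l|c|c|c}
 & previous best \cite{Carmi2015} & unsorted points & sorted points\\ \hline
$\alpha=1$ & $O(n^2)$ & $\Theta(n\log n)$ & $\Theta(n\log n)$\\
$\alpha\ge2$ & $O(n^2)$ & $\Theta(n\log n)$ & $\Theta(n)$
\end{tabular}
\end{center}

The recurrence of \cite{Carmi2015} partitions the points into blocks of consecutive points, and examines all $\Theta(n^2)$ possible blocks. We prove that a block can be split at no extra cost unless its length is within a constant factor of the gap that separates it from one of its two neighbors. The remaining blocks can be handled in $O(n\log n)$ batches, and for $\alpha\ge2$ at most $4n$ of them are needed.

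The scheme of confining an optimal solution to a small family of candidates by exchange arguments, and then optimizing over this family, was used by Acharyya~\etal~\cite{Acharyya2017} and Biniaz~\etal~\cite{Biniaz2018} for disjoint disks centered at collinear points. We also use a sweep over monotone midpoints as in \cite{Biniaz2018}, the doubling search of Bentley and Yao~\cite{Bentley1976}, and, in the analysis only, a randomly shifted dissection as in Arora~\cite{Arora1998}.

\section{Preliminaries: Blocks and Splits}
\label{blocks-section}
In this section we establish the properties of optimal solutions that both algorithms use. Throughout, $f:[0,\infty)\to\mathbb{R}$ is convex and nondecreasing. After subtracting a constant, $f(0)=0$. Logarithms are to base $2$.

Let $x_1<\dots<x_n$ be the coordinates of the points; we refer to the points by their indices. Set $x_0=x_1$ and $x_{n+1}=x_n$. For $0\le m\le n$, {\em gap} $m$ is the interval $[x_m,x_{m+1}]$, and its length is $g_m$. Thus $g_0=g_n=0$, and all other gaps have positive length.

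For $0\le i<j\le n$, the {\em block} $(i,j)$ consists of the points $i+1,\dots,j$. Its gaps are $i,\dots,j$. Among these, $i$ and $j$ are its {\em end gaps} and the others are its {\em inner gaps}. Its {\em length}, {\em radius}, and longest gap length are
$$L(i,j)=x_{j+1}-x_i,\qquad R(i,j)=\min_{i<k\le j}\max\{x_k-x_i,\;x_{j+1}-x_k\},\qquad G(i,j)=\max_{i\le m\le j}g_m>0.$$
A point $k$ that attains the minimum is a {\em center} of the block. Equivalently, a center is a point of the block that is nearest to the {\em midpoint} $(x_i+x_{j+1})/2$. The {\em excess} $e(i,j)=2R(i,j)-L(i,j)\ge0$ is twice the distance between a center and the midpoint. We omit the arguments when the block is clear.

\begin{observation}
\label{basic-obs}
Every block $(i,j)$ has the following properties.
\begin{enumerate}
\item[(a)] $R\ge G$.
\item[(b)] If $L\le 2g_i$ then $R=g_i$, and if $L\le 2g_j$ then $R=g_j$. If neither holds, then $e\le g_m$ for some inner gap $m$. In all cases $e\le G$.
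\item[(c)] For every inner gap $m$ we have $R(i,m)\le R(i,j)$ and $R(m,j)\le R(i,j)$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) holds because each gap lies on one side of the center. In the first two cases of (b), take $k=i+1$ and $k=j$, respectively. In the third case the midpoint lies in an inner gap, and both endpoints of that gap belong to the block. For (c), let $k$ be a center of $(i,j)$. The point $\max\{k,m+1\}$ is within distance $R(i,j)$ of both $x_m$ and $x_{j+1}$, and so $R(m,j)\le R(i,j)$. The other inequality is symmetric.
\end{proof}

A {\em partition} is a sequence $0=c_0<c_1<\dots<c_t=n$. Its blocks are the pairs $(c_{s-1},c_s)$, and its {\em cuts} are the gaps $c_1,\dots,c_{t-1}$. A partition defines a range assignment as follows. In each block, one center receives the radius of the block, and every other point receives the distance to its neighbor in the direction of that center. This assignment is feasible, because every point has a path to its center, and every center reaches its whole block and a point of each adjacent block. Its cost is
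\begin{equation}
\label{cost-eq}
\sum_{m=1}^{n-1}f(g_m)+\sum_{s=1}^{t}f\big(R(c_{s-1},c_s)\big)-\sum_{s=1}^{t-1}f(g_{c_s}).
\end{equation}
For $f(r)=r^\alpha$, the next lemma is a restatement of the recurrence of Carmi and Chaitman-Yerushalmi~\cite{Carmi2015}. We include a proof that applies to every nondecreasing $f$.

\begin{lemma}
\label{partition-lemma}
Some optimal range assignment is defined by a partition.
\end{lemma}
\begin{proof}
Take any feasible assignment and let $D_u=[x_u-r_u,x_u+r_u]$. If $u<w$ and $D_w$ starts no later than $D_u$, then $D_u\subset D_w$; the mirror statement also holds. Call $k$ a {\em hub} if $D_k$ is contained in no other $D_w$. For a hub $k$, every $D_u$ with $u<k$ ends before $D_k$ ends, and every $D_w$ with $w>k$ starts after $D_k$ starts. Hence, if $u<k\le w$ and $D_u\subset D_w$, then $D_u\subset D_k$. It follows that the interval of a non-hub is contained in that of the nearest hub on its left or the nearest hub on its right. In particular, the first hub reaches $x_1$ and the last hub reaches $x_n$.

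We first choose the cuts. Let $k<k'$ be consecutive hubs. Let $h$ be the last point of $\{k,\dots,k'\}$ in $D_k$, and let $l$ be the first point of $\{k,\dots,k'\}$ in $D_{k'}$. We claim the following.
\begin{quote}
$(*)$ If $h\le m<k'$, then some non-hub $u$ with $l\le u\le m$ reaches $x_{m+1}$ and has $D_u\not\subseteq D_k$. If $k\le m<l$, then some non-hub $u'$ with $m<u'\le h$ reaches $x_m$ and has $D_{u'}\not\subseteq D_{k'}$.
\end{quote}
For the first statement, an arc leaves the set $\{1,\dots,m\}$, so some $u\le m$ reaches $x_{m+1}$. As $x_{m+1}\notin D_k$, we have $u>k$ and $D_u\not\subseteq D_k$. Thus $D_u\subset D_{k'}$, which gives $u\ge l$. The second statement is symmetric.

There is a point $u$ with $l\le u\le h$ and $D_u\not\subseteq D_k$: take $u=k'$ if $h=k'$, and otherwise apply $(*)$ with $m=h$. Likewise, there is a point $u'$ with $l\le u'\le h$ and $D_{u'}\not\subseteq D_{k'}$. Each of $D_k,\dots,D_{k'}$ is contained in $D_k$ or in $D_{k'}$, so $u\ne u'$ and hence $l<h$. Let the cut between $k$ and $k'$ be a longest gap $c$ among $l,\dots,h-1$. This gap lies in both $D_k$ and $D_{k'}$. In the resulting partition, every block has exactly one hub, and the range of this hub is at least the radius of the block.

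By \eqref{cost-eq}, it remains to show that the non-hubs cost at least the sum of $f(g_m)$ over the uncut gaps $m\in\{1,\dots,n-1\}$. Fix $\theta>0$. Call a gap {\em heavy} if its length is at least $\theta$, and a point {\em heavy} if its range is at least $\theta$. We show that there are at least as many heavy non-hubs as heavy uncut gaps. Since $\theta$ is arbitrary, the $s$-th largest range of a non-hub is then at least the length of the $s$-th longest uncut gap, for every $s$, which suffices.

We may assume that there is a heavy gap. The heavy gaps divide $P$ into {\em groups}, and every group has a heavy point because an arc leaves it. Match each heavy gap before the first hub to a heavy point of the group on its left. Match each heavy gap after the last hub to a heavy point of the group on its right. Now suppose that $N$ heavy gaps lie between consecutive hubs $k$ and $k'$. If their cut $c$ is heavy, then the $N-1$ groups between these gaps supply enough heavy non-hubs. Otherwise none of the gaps $l,\dots,h-1$ is heavy. Among the heavy gaps $m$ with $h\le m<k'$, match the first one to the point $u$ given by $(*)$, which is heavy, and match each later one to a heavy point of the group on its left. Treat the heavy gaps with $k\le m<l$ symmetrically. The points obtained from $(*)$ lie in the group that contains $l,\dots,h$, which is not used otherwise, and they are different for the same reason as above. Thus the matched points are distinct non-hubs between $k$ and $k'$.
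\end{proof}

A {\em split} of a block $(i,j)$ is a sequence $i=c_0<\dots<c_t=j$ with $t\ge2$. Its {\em parts} are the blocks $(c_{s-1},c_s)$, and its cuts are $c_1,\dots,c_{t-1}$. For a function $\psi$, the {\em $\psi$-value} of the split is
$$\sum_{s=1}^{t}\psi\big(R(c_{s-1},c_s)\big)-\sum_{s=1}^{t-1}\psi(g_{c_s}).$$
The split is {\em $\psi$-free} if this value is at most $\psi(R(i,j))$. When $\psi(r)=r$ we simply say {\em value} and {\em free}. A block with no free split is {\em irreducible}.

\begin{lemma}
\label{transfer-lemma}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, and let $\varphi$ be convex and nondecreasing. Every $\psi$-free split is $(\varphi\circ\psi)$-free.
\end{lemma}
\begin{proof}
Fix a part of largest radius $R^*$, and let $H=\psi(R^*)$. Pair every other part with its end gap on the side facing the fixed part. This uses each cut exactly once. In the $s$-th pair, let $\gamma_s$ be $\psi$ of the length of the cut, and let $\gamma_s+d_s$ be $\psi$ of the radius of the part. Observation~\ref{basic-obs}(a) gives $d_s\ge0$ and $\gamma_s\le H$. By convexity,
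$$\varphi(\gamma_s+d_s)-\varphi(\gamma_s)\le\varphi(H+d_1+\dots+d_s)-\varphi(H+d_1+\dots+d_{s-1}).$$
Summing over $s$ shows that the $(\varphi\circ\psi)$-value is at most $\varphi(H+\sum_s d_s)$. The argument $H+\sum_s d_s$ is the $\psi$-value, which is at most $\psi(R(i,j))$.
\end{proof}

From now on, $\Pi^*$ denotes an optimal partition with the largest possible number of blocks. By \eqref{cost-eq}, no block of $\Pi^*$ has an $f$-free split. By Lemma~\ref{transfer-lemma}, {\em every block of $\Pi^*$ is irreducible}.

\begin{lemma}
\label{deep-lemma}
If $m$ is an inner gap of an irreducible block $(i,j)$, then $g_m<x_m-x_i$ and $g_m<x_{j+1}-x_{m+1}$.
\end{lemma}
\begin{proof}
If $g_m\ge x_m-x_i$, then $R(i,m)=g_m$ by Observation~\ref{basic-obs}(b). The split with the single cut $m$ then has value $R(m,j)\le R(i,j)$, a contradiction. The other inequality is symmetric.
\end{proof}

Call a split {\em cheap} if the total excess $E$ of its parts is at most the total length $S$ of its cuts. The lengths of the parts add up to $L+S$, so the value of a cheap split is $(L+S+E)/2-S\le L/2\le R$. Thus every cheap split is free. Call a gap $m$ of a block $(i,j)$ {\em central} if $x_m-x_i\ge G/2$ and $x_{j+1}-x_{m+1}\ge G/2$. Central gaps are inner gaps.

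\begin{lemma}
\label{threshold-lemma}
If a block has a central gap of length $G$, or two central gaps of length at least $3G/4$, then it has a cheap split.
\end{lemma}
\begin{proof}
Let $(i,j)$ be the block, and let $m^*$ be one of the given central gaps. Cut at all inner gaps that are longer than $G/2$. Charge each part to its end gap on the side facing $m^*$. Then $m^*$ is charged by two parts, and every other cut by one.

We claim that a part charged to a cut $v$ has excess at most $g_v$, and at most $G/2$ if $v$ is central. By symmetry, let the part be $(u,v)$. Recall that $g_v>G/2$, and consider the cases of Observation~\ref{basic-obs}(b).
\begin{itemize}
\item If $L(u,v)\le2g_u$, then $e(u,v)=2g_u-L(u,v)\le g_u-g_v\le G/2$.
\item If $L(u,v)\le 2g_v$, then $e(u,v)=g_v-(x_v-x_u)\le g_v$. If $v$ is central, then $x_v-x_u\ge G/2$, because either $u=i$ or $g_u>G/2$. Hence $e(u,v)\le G/2$ in that case.
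\item Otherwise $e(u,v)$ is at most the length of an uncut inner gap, and so at most $G/2$.
\end{itemize}
This proves the claim. If $m^*$ has length $G$, then its two parts have total excess at most $G$. If two central gaps of length at least $3G/4$ are given, then their three parts have total excess at most $3G/2$. In both cases every remaining cut is at least as long as the excess of its part, and so the split is cheap.
\end{proof}

In an irreducible block, an inner gap of length $G$ would be central by Lemma~\ref{deep-lemma}. Lemma~\ref{threshold-lemma} therefore has the following consequence.

\begin{corollary}
\label{end-cor}
Every irreducible block $(i,j)$ has $G=\max\{g_i,g_j\}$.
\end{corollary}

\section{Convex Costs: An $O(n\log n)$-Time Algorithm}
\label{convex-section}
In this section $f$ is an arbitrary convex nondecreasing function. The quadratic algorithm of \cite{Carmi2015} minimizes \eqref{cost-eq} by trying every block. We show that the irreducible blocks can all be tried in $O(n\log n)$ time.

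\begin{theorem}
\label{convex-thm}
Given $n$ collinear points and a convex nondecreasing function $f$, a feasible range assignment that minimizes $\sum f(r_u)$ can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

We begin by sorting the points. The proof has three steps. We bound the length of an irreducible block, we collect the blocks that satisfy this bound into batches, and we bound the time spent on the batches.

\subsection{The Length of an Irreducible Block}

\begin{lemma}
\label{short-lemma}
Every block with $L\ge48G$ has a cheap split. Consequently, every irreducible block $(i,j)$ has $L(i,j)<48\max\{g_i,g_j\}$.
\end{lemma}
\begin{proof}
We first describe how to {\em trim} a block $B=(i,j)$ with $L\ge 8G$. Let $k$ be the first point with $x_k-x_i\ge G/2$; then $x_k-x_i<3G/2$. Let $y=2x_k-x_i$, and let $u$ be the gap with $x_u<y\le x_{u+1}$. We have $u\ge k$, $x_u<x_i+3G$, and $x_{u+1}<x_i+4G$. The point $k$ shows that $R(i,u)\le x_{u+1}-x_k$, and hence
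$$e(i,u)\le 2(x_{u+1}-x_k)-(x_{u+1}-x_i)=x_{u+1}-y\le g_u.$$
The same construction from the right end gives a gap $v$ with $e(v,j)\le g_v$, and $u<v$ because $L\ge8G$. The trimmed block is $(u,v)$. It has the following three properties. Its length is at least $L-6G$. All its gaps are central in $B$. Any cheap split of it, together with the cuts $u$ and $v$, is a cheap split of $B$.

Now suppose that the first statement is false, and let $B$ be a counterexample with the fewest points. Trim $B$ to obtain a block $B'$ with length $L'$ and longest gap length $G'\le G$. Since $L'\ge42G$, we can trim $B'$ to obtain a block $B''$ with length $L''\ge36G$ and longest gap length $G''\le G'$. Neither $B'$ nor $B''$ has a cheap split.

By Lemma~\ref{threshold-lemma}, a longest gap of $B'$ is not central in $B'$, and so it is not a gap of $B''$. A longest gap of $B'$ and a longest gap of $B''$ are therefore two different central gaps of $B$, each of length at least $G''$. Lemma~\ref{threshold-lemma}, applied to $B$, gives $G''<3G/4$. But then $L''\ge36G>48G''$, and $B''$ is a smaller counterexample. This contradiction proves the first statement. The second follows by Corollary~\ref{end-cor}.
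\end{proof}

\subsection{A Dynamic-Programming Algorithm over Batches}
There may still be quadratically many blocks that satisfy the bound of Lemma~\ref{short-lemma}, so we do not list them one by one. Fix a gap $i\in\{1,\dots,n-1\}$, and consider the indices $j>i$ with $L(i,j)<48g_i$. Let $\mu_j$ be the midpoint of $(i,j)$, and let $m(j)\ge i$ be the gap with $x_{m(j)}<\mu_j\le x_{m(j)+1}$. A {\em run} is a maximal range $[u,v]$ of these indices on which $m(j)$ has a constant value $m$. Each run gives at most two {\em forward batches} of gap $i$:
\begin{itemize}
\item the blocks $(i,j)$ with $\max\{u,m+1\}\le j\le v$, with proposed center $m+1$ and proposed radius $x_{m+1}-x_i$;
\item if $m>i$, the single block $(i,u)$, with proposed center $m$ and proposed radius $x_{u+1}-x_m$.
\end{itemize}
In the second case $m\le u$, because $x_m<\mu_u<x_{u+1}$. Thus, for every block $(i,j)$ of a batch, the proposed center belongs to the block, and it reaches $x_i$ and $x_{j+1}$ with the proposed radius. In particular, the proposed radius is at least $R(i,j)$. The {\em backward batches} of a gap $j$ are defined symmetrically; each consists of blocks $(i,j)$ for a range of consecutive indices $i$.

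\begin{lemma}
\label{batch-lemma}
Every irreducible block $(i,j)$ belongs to a batch whose proposed radius is $R(i,j)$.
\end{lemma}
\begin{proof}
By symmetry, assume that $g_i\ge g_j$. By Lemma~\ref{short-lemma} we have $1\le i\le n-1$, and $j$ belongs to a run $[u,v]$ of gap $i$. Let $m=m(j)$. Since $g_j\le g_i\le x_j-x_i$, we have $\mu_j\le x_j$, and so $m+1\le j$. If $m+1$ is a center of $(i,j)$, then the first batch of the run has the required property.

Otherwise $m>i$, the point $m$ is the center, and $R(i,j)=x_{j+1}-x_m$. We show that $j=u$, so that the second batch has the required property. If $j>u$, then $\mu_{j-1}>x_m$, and hence $R(i,j-1)\le x_j-x_m=R(i,j)-g_j$. The split with the single cut $j-1$ then has value at most
$$R(i,j)-g_j+\max\{g_{j-1},g_j\}-g_{j-1}\le R(i,j),$$
which contradicts irreducibility.
\end{proof}

Set $T(0)=0$, and for $j=1,\dots,n$ set
$$T(j)=\min\big\{T(i)+f(\rho):\ (i,j)\text{ is in a batch with proposed radius }\rho\big\}-f(g_j),$$
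where the minimum of the empty set is $+\infty$. Proposed radii never underestimate the radius, and by Lemma~\ref{batch-lemma} every block of $\Pi^*$ is available with its exact radius. By \eqref{cost-eq}, the optimal cost is therefore $T(n)+\sum_m f(g_m)$. We store the minimizing block and center with every value, so that an optimal assignment can be traced back in linear time.

We evaluate $T$ with two complete binary trees whose leaves correspond to $0,\dots,n$. A range of $\ell$ consecutive leaves is a union of $O(\log(1+\ell))$ subtrees. These can be found within the same time bound by climbing from the two ends of the range, since the number of nodes left to cover is at least halved on each level. A node of the first tree stores the smallest known value of $T$ below it. A node of the second tree stores the smallest {\em offer} made to it, initially $+\infty$. After inserting $T(0)$, we do the following for $j=1,\dots,n$.
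\begin{enumerate}
\item Generate the backward batches of gap $j$. For each one, find the minimum of $T(i)$ over its range in the first tree, and add $f(\rho)$.
\item Take the smallest of these numbers and of the offers on the path from leaf $j$ to the root of the second tree. Subtract $f(g_j)$ to obtain $T(j)$, and insert $T(j)$ into the first tree.
\item Generate the forward batches of gap $j$. For each one, offer $T(j)+f(\rho)$ to the roots of the subtrees that make up its range.
\end{enumerate}
Step 2 takes $O(\log n)$ time, and a batch of $\ell$ blocks takes $O(\log(1+\ell))$ time once it is generated. Batches are discarded after use, so the space is $O(n)$.

\subsection{Bounding the Running Time}
By symmetry it suffices to consider forward batches. Fix a gap $i$. All its midpoints $\mu_j$ lie in the window $W_i=[x_i+g_i/2,\;x_i+24g_i)$. Consider the sorted list of these midpoints and of the points of $P$ in $W_i$, with midpoints first in case of a tie. A {\em stretch} is a maximal sublist of consecutive midpoints or of consecutive points. The stretches of midpoints are exactly the runs. Let
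$$w_i=\sum\log(1+\ell),$$
where $\ell$ ranges over the sizes of all stretches.

We never build this list. The two sequences that form it are sorted, their ends can be found by binary search, and any of their elements can be computed in constant time. The next stretch is found by a doubling search \cite{Bentley1976} in one sequence for the first remaining element of the other. This takes $O(\log(1+\ell))$ time for a stretch of size $\ell$. Hence the forward batches of gap $i$ are generated and processed in $O(\log n+w_i)$ time, and the next lemma completes the proof of Theorem~\ref{convex-thm}. Its proof uses the fact that $\mu_j$ is far from $x_{j+1}$. The accounting is similar in spirit to that of semi-separated pair decompositions \cite{Varadarajan1998}.

\begin{lemma}
\label{count-lemma}
$\sum_{i=1}^{n-1}w_i=O(n\log n)$.
\end{lemma}
\begin{proof}
For an interval $A$, let $\#A$ be the number of indices $k\in\{0,\dots,n+1\}$ with $x_k\in A$. Divide $W_i$ into $1504$ half-open intervals of length $g_i/64$. For each such interval $A$ let $A^*=\{2y-x_i:y\in A\}$, and define
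$$\beta(i,A)=\log\binom{\#A+\#A^*}{\#A}.$$
The list has at most $\#A$ points and at most $\#A^*$ midpoints in $A$.

Cutting the stretches at the boundaries of the intervals $A$ does not decrease $\sum\log(1+\ell)$. Let $s=\min\{\#A,\#A^*\}$ and $N=\#A+\#A^*$. Stretches alternate in type, so at most $2s+1$ of them lie in $A$. One of them contributes $O(\log n)$. If $s\ge1$, then by concavity the others contribute at most
$$2s\log\Big(1+\frac{N}{2s}\Big)\le 2s\log\frac{N}{s}\le2\log\binom{N}{s}=2\beta(i,A),$$
where the first inequality uses $N\ge 2s$. It remains to prove that $\sum_{i,A}\beta(i,A)=O(n\log n)$.

Let $q_i$ be the integer with $g_i/8<2^{q_i}\le g_i/4$. For a shift $\sigma$, the {\em cells of level $q$} are the intervals $[\sigma+z2^q,\;\sigma+(z+1)2^q)$ with $z\in\mathbb{Z}$. Call the pair $(i,A)$ {\em good} if each of $A$ and $A^*$ lies in a cell of level $q_i$, and $[x_i,x_i+48g_i)$ lies in a cell of level $q_i+12$. Choose $\sigma$ uniformly from $[0,2^{12+\max_i q_i})$. The probability that a given pair is not good is at most
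$$\frac{g_i/64}{2^{q_i}}+\frac{g_i/32}{2^{q_i}}+\frac{48g_i}{2^{q_i+12}}<\frac18+\frac14+\frac3{32}<\frac12.$$
We can therefore fix a shift for which the good pairs carry at least half of $\sum\beta(i,A)$.

For a cell $Q$ of level $q+12$, let
$$\Delta(Q)=\log\frac{(\#Q)!}{\prod_{Q'}(\#Q')!},$$
where $Q'$ ranges over the cells of level $q$ in $Q$. Charge a good pair $(i,A)$ to the cell $Q$ of level $q_i+12$ that contains $[x_i,x_i+48g_i)$. Both $A$ and $A^*$ lie in $Q$. The distance between them is at least $g_i/2-g_i/64>2^{q_i}$, so they lie in two different cells $Q_1$ and $Q_2$ of level $q_i$. Thus
$$\beta(i,A)\le\log\binom{\#Q_1+\#Q_2}{\#Q_1}\le\Delta(Q).$$
Moreover, gap $i$ lies in $Q$ and occupies at least a $2^{-10}$ fraction of its length. Hence every cell is charged by $O(1)$ pairs.

Finally, let $\Phi(q)$ be the sum of $\log((\#Q)!)$ over the cells $Q$ of level $q$. This function is nondecreasing, and its values lie between $0$ and $\log((n+2)!)$. Therefore
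$$\sum_Q\Delta(Q)=\sum_{q\in\mathbb{Z}}\big(\Phi(q+12)-\Phi(q)\big)\le12\log((n+2)!)=O(n\log n),$$
and the lemma follows.
\end{proof}

\section{Exponents at Least Two: A Linear-Time Algorithm}
\label{linear-section}
In this section $f(r)=r^\alpha$ for a real number $\alpha\ge2$. Large radii are now expensive enough that a linear number of blocks suffices.

\begin{theorem}
\label{linear-thm}
Given $n$ collinear points in sorted order and $\alpha\ge2$, a feasible range assignment that minimizes $\sum r_u^\alpha$ can be computed in $O(n)$ time.
\end{theorem}

We first strengthen Lemma~\ref{short-lemma} for these cost functions.

\begin{lemma}
\label{square-lemma}
If $(i,j)$ is a block of $\Pi^*$ with $g_i\ge g_j$, then $x_j\le x_i+2g_i$.
\end{lemma}
\begin{proof}
Let $\psi(r)=r^2$. The function $y\mapsto y^{\alpha/2}$ is convex and nondecreasing, so by Lemma~\ref{transfer-lemma} the block has no $\psi$-free split. Translate and scale so that $x_i=0$ and $g_i=1$. Then $G=1$ by Corollary~\ref{end-cor}. Let $\rho=R(i,j)$; we have $\rho\ge1$ and $x_{j+1}\le2\rho$. Suppose that $x_j>2$, so that the block has at least two points. We construct a $\psi$-free split.

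For a point $m$ of the block, consider the split that cuts at those of the gaps $m-1$ and $m$ that are inner gaps. With the convention $R(u,u)=g_u$, its $\psi$-value is
$$R(i,m-1)^2+\max\{g_{m-1},g_m\}^2+R(m,j)^2-g_{m-1}^2-g_m^2\;\le\;R(i,m-1)^2+R(m,j)^2.$$
It suffices to find $m$ for which the right-hand side is at most $\rho^2$. Using the point $i+1$, which has coordinate $1$, we get
\begin{equation}
\label{left-eq}
R(i,m-1)\le\max\{1,\;x_m-1\}.
\end{equation}

First assume that $\rho\le5/3$. Let $m$ be the last point with $x_m\le2$. Then $i<m<j$, and $R(i,m-1)\le1$ by \eqref{left-eq}. Lemma~\ref{deep-lemma} gives $g_m<x_{j+1}-x_{m+1}$, so the point $m+1$ shows that $R(m,j)\le x_{j+1}-x_{m+1}\le2\rho-2$. This suffices, because
$$1+(2\rho-2)^2-\rho^2=(\rho-1)(3\rho-5)\le0.$$

Now assume that $\rho>5/3$. Let $m$ be a center of $(i,j)$. Then $x_m\le\rho$ and $x_{j+1}-x_m\le\rho$. By Observation~\ref{basic-obs}(b), every part has excess at most $1$. Hence $R(i,m-1)$ and $R(m,j)$ are at most $(\rho+1)/2$; this also holds when they are given by the convention. We combine this with \eqref{left-eq}. The quantity $R(i,m-1)^2+R(m,j)^2-\rho^2$ is at most
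\begin{align*}
1+\tfrac14(\rho+1)^2-\rho^2&=-\tfrac14(\rho+1)(3\rho-5)&&\text{if }5/3<\rho\le2,\\
(\rho-1)^2+\tfrac14(\rho+1)^2-\rho^2&=\tfrac14(\rho-1)(\rho-5)&&\text{if }2<\rho\le3,\\
\tfrac12(\rho+1)^2-\rho^2&=1-\tfrac12(\rho-1)^2&&\text{if }\rho>3.
\end{align*}
Each expression is negative in its range. We have found a $\psi$-free split in every case, a contradiction.
\end{proof}

\subsection{Computation of the Candidate Blocks}
We say that gap $i$ {\em shadows} gap $j>i$ if $x_{j+1}\le x_i+2g_i$. In this case $R(i,j)=g_i$, and $i$ also shadows all gaps between $i$ and $j$. A gap $j\in\{1,\dots,n\}$ is {\em exposed} if no gap to its left shadows it. If $j$ is not exposed, let $\sh(j)$ be the largest $i<j$ that shadows $j$. For a gap $i$, let $\nx(i)$ be the smallest exposed gap $j>i$, if there is one. Let $\overrightarrow{\mathcal{B}}$ be the set of all blocks $(\sh(j),j)$ and $(i,\nx(i))$. Define $\overleftarrow{\mathcal{B}}$ in the same way with left and right exchanged, and let $\mathcal{B}=\overrightarrow{\mathcal{B}}\cup\overleftarrow{\mathcal{B}}$. The set $\mathcal{B}$ has at most $4n$ blocks.

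\begin{lemma}
\label{candidate-lemma}
Every block of $\Pi^*$ belongs to $\mathcal{B}$.
\end{lemma}
\begin{proof}
Let $(i,j)$ be a block of $\Pi^*$, and assume by symmetry that $g_i\ge g_j$. By Lemma~\ref{deep-lemma}, no inner gap of a block of $\Pi^*$ shadows the right end gap of that block. Hence, if $i$ shadows $j$, then $i=\sh(j)$ and we are done.

Assume that $i$ does not shadow $j$. Then $R(i,j)\ge L(i,j)/2>g_i$. By Lemma~\ref{square-lemma}, gap $i$ shadows all inner gaps of $(i,j)$, so none of them is exposed. To prove that $j=\nx(i)$, it remains to show that no gap $m<i$ shadows $j$.

Suppose that such a gap $m$ exists. It is not an inner gap of a block of $\Pi^*$, since it would shadow the right end gap of that block. Thus $m$ is an end gap, and the blocks of $\Pi^*$ between $m$ and $j$ form a split of $(m,j)$. The radius of each part is at least the length of its left end gap, and for $(i,j)$ it is strictly larger. As $f$ is strictly increasing, the $f$-value of the split exceeds $f(g_m)=f(R(m,j))$. Merging these blocks into $(m,j)$ lowers the cost, which contradicts the optimality of $\Pi^*$.
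\end{proof}

We compute $\overrightarrow{\mathcal{B}}$ with a stack. For $j=1,\dots,n$, push $j-1$, and then pop until the stack is empty or its top shadows $j$. A popped gap shadows no later gap. Therefore $j$ is exposed if the stack is empty, and otherwise the top is $\sh(j)$. One scan from right to left then gives all values $\nx(i)$.

The point $\sh(j)+1$ is a center of $(\sh(j),j)$. Since $\nx(i)$ is nondecreasing in $i$, so are the midpoints of the blocks $(i,\nx(i))$. A single sweep locates all these midpoints among the points of $P$, which gives their centers. The set $\overleftarrow{\mathcal{B}}$ is handled symmetrically. Thus $\mathcal{B}$ and the radii of its blocks are computed in $O(n)$ time.

Finally, we group the blocks by their right end gaps, set $T(0)=0$, and evaluate
$$T(j)=\min\{T(i)+f(R(i,j)):(i,j)\in\mathcal{B}\}-f(g_j)$$
for $j=1,\dots,n$. This takes $O(n)$ time, and by Lemma~\ref{candidate-lemma} it yields an optimal partition. Theorem~\ref{linear-thm} follows.

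\section{Lower Bounds: Unsorted and Sorted Points}
\label{lower-section}
In this section we show that Theorem~\ref{convex-thm} is optimal, and that Theorem~\ref{linear-thm} does not extend to $\alpha=1$. We work with algebraic computation trees. For a fixed integer $\alpha$, both of our algorithms belong to this model.

\begin{theorem}
\label{lower-thm}
For every integer $\alpha\ge1$, an algebraic computation tree that computes an optimal range assignment for $n$ collinear points has depth $\Omega(n\log n)$. For $\alpha=1$ this holds even if the points are given in sorted order.
\end{theorem}

We use the theorem of Ben-Or~\cite{BenOr1983}: there are constants $c_1,c_2>0$ such that an algebraic computation tree that decides membership in a subset of $\mathbb{R}^N$ with $M$ connected components has depth at least $c_1\log M-c_2N$.

\subsection{Unsorted Points}
This is the standard uniform-gap argument; see Lee and Wu~\cite{Lee1986}. Given $(y_1,\dots,y_n)$, reject unless the minimum is $1$ and the maximum is $n$. Run the given tree, rejecting if it attempts an undefined operation, and accept if all the ranges that it outputs are at most $1$.

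Suppose that the $y_u$ are distinct. If we accept, then feasibility forces every gap to have length at most $1$, and so the input is a permutation of $(1,\dots,n)$. Conversely, for such a permutation the only optimal assignment has all ranges equal to $1$, and we accept. The inputs with distinct coordinates form an open set. Hence the $n!$ permutations are isolated points of the accepted set, whatever the tree does on other inputs, and the depth is $\Omega(n\log n)$.

\subsection{Sorted Points}
Let $\alpha=1$ and $n=3N+3$ with $N\ge1$. We encode $N$ unsorted numbers as the midpoints of $N$ nested pairs of points. Let $C=\{s/(5N):s=0,\dots,N\}$. (For other values of $n$, add one or two more points of $[0,1/5]$ to $C$.) Given $y_1,\dots,y_N\in[0,1/5]$, set $y_0=0$ and $a_t=2^{t+2}-3$, and let
$$P=C\;\cup\;\{y_t-a_t,\;y_t+a_t:\ t=0,\dots,N\}.$$
The order of these points does not depend on the input, so $P$ can be written down in sorted order with $O(N)$ operations. Let $\delta_t$ be the distance from $y_t$ to $C$, and let $K=x_n-x_1+g_1+g_{n-1}$.

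\begin{lemma}
\label{reduction-lemma}
The optimal cost for $P$ is $K-3+\min_{1\le t\le N}\delta_t$.
\end{lemma}
\begin{proof}
For a block $(i,j)$ let $V(i,j)=R(i,j)-g_i-g_j$. For $t\ge1$, the two {\em gaps of rank $t$} are $[y_t-a_t,\;y_{t-1}-a_{t-1}]$ and $[y_{t-1}+a_{t-1},\;y_t+a_t]$. Each has length within $1/5$ of $2^{t+1}$, and their lengths add up to exactly $2^{t+2}$. Let $B_t$ be the block with these two end gaps. Its midpoint is $y_t$ and its radius is $a_t+\delta_t$, so
$$V(B_t)=-3+\delta_t\le-14/5.$$

Consider the partition into $B_t$ and single points. The first and the last block have radii $g_1$ and $g_{n-1}$. Gap lengths increase with the rank, so the radius of every other single point is the length of its outer end gap. By \eqref{cost-eq}, this partition costs $K+V(B_t)$. This proves the upper bound.

For the lower bound, consider $\Pi^*$. By Lemma~\ref{deep-lemma}, gaps $1$ and $n-1$ are not inner gaps, so the first block is $(0,1)$ and the last is $(n-1,n)$. Let $B=(i,j)$ be the block that contains the point with coordinate $0$. For every block other than these three, the radius is at least the length of its end gap on the side away from $B$. Hence $\Pi^*$ costs at least $K+V(B)$. It suffices to show that $V(B)\ge-13/5$ if $B$ is not one of the blocks $B_t$.

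Move every point of $C$ to $0$, and every point $y_t\pm a_t$ to $\pm a_t$, keeping the indices. Each point moves left by at most $1/5$. Thus each distance changes by at most $1/5$, and $V(B)$ changes by at most $3/5$. In the new coordinates $x_i\le 0\le x_{j+1}$, and
$$V(B)=\Big(\frac{|x_i|}{2}-g_i\Big)+\Big(\frac{|x_{j+1}|}{2}-g_j\Big)+\frac{e(i,j)}{2}.$$
A term in parentheses equals $a_t/2-2^{t+1}=-3/2$ for a gap of rank $t$. It equals $-1/2$ for a gap between $C$ and $\pm1$, and $0$ for a gap between two points of $C$. So $V(B)\ge-2$ unless both end gaps have a rank. If they have ranks $t$ and $t'$, then $t\neq t'$ because $B\ne B_t$. The midpoint of $B$ is then the nonzero even integer $\pm(2^{t+1}-2^{t'+1})$, while every coordinate is zero or odd. Thus $e(i,j)/2\ge1$, and again $V(B)\ge-2$. In the original coordinates, $V(B)\ge-2-3/5$.
\end{proof}

Given $(y_1,\dots,y_N)\in\mathbb{R}^N$, we check that it lies in $[0,1/5]^N$, construct $P$, run the given tree, and compare the sum of the ranges with $K-3$. By Lemma~\ref{reduction-lemma}, this decides membership in $([0,1/5]\setminus C)^N$ with $O(N)$ additional operations. This set has at least $N^N$ connected components, so the tree has depth $\Omega(N\log N)$. This completes the proof of Theorem~\ref{lower-thm}.

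\section{Conclusion: An Open Problem}
We showed that a minimum-cost strongly connected range assignment on a line can be found in $O(n\log n)$ time for every convex nondecreasing cost, and we determined the complexity of the problem for every integer exponent. On sorted points the complexity is $\Theta(n\log n)$ for $\alpha=1$ and $\Theta(n)$ for every $\alpha\ge2$. For sorted points and $1<\alpha<2$, our results leave a logarithmic factor between the upper and lower bounds. It remains open for which exponents in this range linear time is possible.

\end{document}
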